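# The descendant–ancestor recursion as a restriction of the splitting axiom

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the Kontsevich–Manin recursion, which compares the cotangent line classes on the stack of stable maps with those lifted from the stack of stable curves. We write the splitting axiom with one additional marked point and restrict it to a section of the universal curve. The argument applies to every smooth projective target, in every genus and with arbitrary insertions. It stays within Deligne–Mumford stacks and requires no calculation of multiplicities. We then deduce the linear change of coordinates relating the two potentials.

## 0. Introduction

A marked point $x_j$ defines two divisor classes on $\overline M_{g,n}(V,\beta)$. The *descendant* class $\psi_j$ comes from the cotangent line to the source curve, and the *ancestor* class $\phi_j$ from the cotangent line to its stabilization. The main result of [KM], Theorem 1.2, is a recursion which trades the first for the second. This note derives it from two basic properties of virtual fundamental classes, formulated in [BM] and proved in [B]:

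(i) *Forgetting a tail.* The virtual class of the universal curve is the flat pullback of the virtual class of its base.

(ii) *Splitting.* Over a boundary divisor of the stack of **stable** curves, the virtual class is a sum of products of virtual classes.

The difference $\psi_j-\phi_j$ is supported where $x_j$ lies on a component contracted by stabilization. This locus need not be a divisor. Its node disappears in $\overline M_{g,n}$, so (ii) does not apply to it directly. The problem is to find the multiplicity and the virtual class with which it contributes, and the 1997 preprint of [KM] only sketches this.

Getzler ([G], §3) passes to the Artin stack of prestable curves. He writes $\psi_j-\phi_j$ there as a combination of unstable boundary divisors and finds the coefficients from their normal bundles. The result must then be carried over to virtual classes. Coates and Givental ([CG], Appendix 2) identify the virtual normal bundle of the locus; their account remains the usual reference, cf. [JW], Appendix A.

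The work closest to ours is that of Bae and Schmitt ([BS], §3), who obtain the formula within a calculus of tautological classes on the Artin stack and its universal curve. As we recall it, their argument starts from the classical identity $c_1(L_j)=-\pi_*([D]^2)$, where $D\subset\overline M_{g,n+1}$ is the $j$-th section. We claim no novelty for reaching $\phi_j$ through $D$.

The step which we believe to be new is to restrict the splitting formula for $D$ to the $j$-th section of the universal curve over the stack of stable **maps**. Its left side becomes $-\phi_j$, its term with a constant rational component becomes $-\psi_j$, and its other terms become the required correction. No order of vanishing is computed, no node is smoothed, and the construction of the virtual class is never reopened. The only normal bundle needed is that of a section, which is dual to the cotangent line by definition.

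This proof occupies §1. In §2 we pass to generating functions, following [KM].

## §1. The recursion for mixed correlators

**1.1. Notation.** Let $V$ be a smooth complex projective variety and $\beta$ an effective curve class, possibly zero. Chow groups have rational coefficients. We abbreviate $\overline M_{g,n}(V,\beta)$ to $\overline M_{g,n}(\beta)$ and denote its virtual fundamental class by $J_{g,n}(\beta)$. Let $ev_i$ be the evaluation map and $L_i$ the cotangent line bundle at $x_i$, and set $\psi_i=c_1(L_i)$.

For $2g-2+n>0$, let $st:\overline M_{g,n}(\beta)\to\overline M_{g,n}$ be the stabilization, and let $\phi_i$ be the pullback under $st$ of the class $c_1(L_i)$ of $\overline M_{g,n}$. For homogeneous $\gamma_i\in H^*(V)$ set

$$
\Big\langle\prod_{i=1}^n\tau_{d_i,e_i}\gamma_i\Big\rangle_{g,\beta}
=\int_{J_{g,n}(\beta)}\prod_{i=1}^n\psi_i^{d_i}\phi_i^{e_i}\,ev_i^*\gamma_i. \tag{1}
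$$

We write $\tau_d$ for $\tau_{d,0}$. Correlators involving only the $\tau_d$ also make sense for $(g,n)=(0,2)$, where they vanish for $\beta=0$ because the stack is empty.

Choose homogeneous Poincaré dual bases $(\Delta_a)$, $(\Delta^a)$ of $H^*(V)$, with signs such that the diagonal $\iota:V\to V\times V$ has class $\sum_a\Delta^a\otimes\Delta_a$.

**1.2. Theorem** (Kontsevich–Manin). *Let $2g-2+n>0$ and $d_j\ge1$. Then*

$$
\begin{aligned}
\Big\langle\prod_{i=1}^n\tau_{d_i,e_i}\gamma_i\Big\rangle_{g,\beta}
={}&\Big\langle\prod_{i=1}^n\tau_{d_i-\delta_{ij},\,e_i+\delta_{ij}}\gamma_i\Big\rangle_{g,\beta}\\
&+\epsilon\sum_{a,\ \beta_1+\beta_2=\beta}
\langle\tau_{d_j-1}\gamma_j\,\tau_0\Delta^a\rangle_{0,\beta_1}
\Big\langle\tau_{0,e_j}\Delta_a\prod_{i\ne j}\tau_{d_i,e_i}\gamma_i\Big\rangle_{g,\beta_2},
\end{aligned} \tag{2}
$$

*where $\epsilon=(-1)^{|\gamma_j|(|\gamma_1|+\dots+|\gamma_{j-1}|)}$.*

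Since $\overline M_{0,3}$ is a point, all $\phi_i$ vanish for $(g,n)=(0,3)$. Thus (2) contains the familiar genus zero relation:

**1.3. Corollary.** *If $d_1\ge 1$, then*

$$
\langle\tau_{d_1}\gamma_1\,\tau_{d_2}\gamma_2\,\tau_{d_3}\gamma_3\rangle_{0,\beta}
=\sum_{a,\ \beta_1+\beta_2=\beta}
\langle\tau_{d_1-1}\gamma_1\,\tau_0\Delta^a\rangle_{0,\beta_1}
\langle\tau_0\Delta_a\,\tau_{d_2}\gamma_2\,\tau_{d_3}\gamma_3\rangle_{0,\beta_2}.
$$

**1.4. The facts used.** Fix $g,n,\beta,j$ as in the theorem. Write $M,J$ for $\overline M_{g,n}(\beta),J_{g,n}(\beta)$, and $M',J'$ for the same objects with an additional marked point $x_0$. For $\beta=\beta_1+\beta_2$ set

$$
B_{\beta_1}=\overline M_{0,2}(\beta_1)\times_V\overline M_{g,n}(\beta_2),\qquad
B'_{\beta_1}=\overline M_{0,3}(\beta_1)\times_V\overline M_{g,n}(\beta_2).
$$

The points of the first factor are labelled $(j,\bullet)$, respectively $(0,j,\bullet)$. The fibre product matches $\bullet$ with the $j$-th point of the second factor. Gluing these two points gives proper morphisms $\xi:B_{\beta_1}\to M$ and $\xi':B'_{\beta_1}\to M'$. Define

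$$
J(B_{\beta_1})=\iota^!\big(J_{0,2}(\beta_1)\times J_{g,n}(\beta_2)\big),\qquad
J(B'_{\beta_1})=\iota^!\big(J_{0,3}(\beta_1)\times J_{g,n}(\beta_2)\big).
$$

**(F)** *Forgetting a tail* ([Kn]; [BM], §4; [B], Axiom IV). For any $(g,n,\beta)$ with $2g-2+n>0$ or $\beta\ne0$, the morphism $\pi:\overline M_{g,n+1}(\beta)\to\overline M_{g,n}(\beta)$ which forgets $x_0$ and stabilizes the map is the universal curve. The point of the fibre is the image of $x_0$. Moreover,

$$
J_{g,n+1}(\beta)=\pi^*J_{g,n}(\beta). \tag{3}
$$

The $j$-th section $s:M\to M'$ attaches at the $j$-th point a constant rational component carrying $x_0$ and $x_j$. For $V$ a point we denote this section by $\sigma:\overline M_{g,n}\to\overline M_{g,n+1}$. Its image is the boundary divisor $D\cong\overline M_{0,3}\times\overline M_{g,n}$.

**(S)** *Splitting along $D$* ([BM], Definition 7.1; [B], Axioms II, III, V). In $A_*(M')$,

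$$
st^*[D]\cap J'=\sum_{\beta_1+\beta_2=\beta}\xi'_*J(B'_{\beta_1}). \tag{4}
$$

In the term $\beta_1=0$ we have $\overline M_{0,3}(0)=V$ and $J_{0,3}(0)=[V]$ ([B], Axiom I).

**(G)** *Gysin maps* ([Fu], Proposition 2.6 and §§6.2–6.5; [Vi] for Deligne–Mumford stacks). They commute with Chern classes, flat pullback and proper pushforward. They are unchanged when a regular embedding is replaced by a base change which is regular of the same codimension. A section $s$ of a flat morphism $\pi$, lying in the smooth locus of $\pi$, is a regular embedding, however singular the base may be. If $N$ is its normal bundle, then

$$
s^!\pi^*z=z,\qquad s^!s_*z=c_1(N)\cap z. \tag{5}
$$

For the $j$-th section of a family of pointed curves, $N=L_j^{\vee}$.

We first prove the recursion at the level of cycles.

**1.5. Proposition.** *In $A_*(M)$,*

$$
(\psi_j-\phi_j)\cap J=\sum_{\beta_1+\beta_2=\beta,\ \beta_1\ne0}\xi_*J(B_{\beta_1}). \tag{6}
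$$

**Proof.** Apply $s^!$ to (4).

a) *The left side.* Attaching a three-pointed rational component at $x_j$ commutes with stabilizing the curve, so $st\circ s=\sigma\circ st$. Also $\sigma^*[D]=-c_1(L_j)$, and $s^!J'=J$ by (3) and (5). Hence

$$
s^!\big(st^*[D]\cap J'\big)=st^*\sigma^*[D]\cap J=-\phi_j\cap J.
$$

b) *The term $\beta_1=0$.* Here $B'_0=V\times_VM=M$, the gluing map $\xi'$ is $s$ itself, and $J(B'_0)=\iota^!([V]\times J)=J$. By (5), this term gives

$$
s^!s_*J=-\psi_j\cap J.
$$

c) *A term $\beta_1\ne0$.* Drop the index $\beta_1$. The pullback $B\times_MM'$ of the universal curve along $\xi$ is the glued curve $C_1\cup C_2$, where $C_1$ comes from the genus zero factor. By (F) applied to $\overline M_{0,2}(\beta_1)$, the morphism $\rho:B'\to B$ forgetting $x_0$ is the family $C_1\to B$. Since $\iota^!$ commutes with flat pullback, (3) gives $J(B')=\rho^*J(B)$.

When $x_0$ is forgotten on a glued map, all stabilization takes place inside the genus zero piece, which survives because $\beta_1\neq0$. Therefore $\xi'$ is the composite

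$$
B'=C_1\hookrightarrow C_1\cup C_2=B\times_MM'\longrightarrow M'.
$$

The base change of $s$ to $C_1\cup C_2$ is the section $x_j$, which lies in $C_1$ and misses $C_2$. So its base change to $B'$ is the section $t$ of $\rho$ given by $x_j$. In other words, the square

$$
\begin{array}{ccc}
B&\overset{t}{\longrightarrow}&B'\\
{\scriptstyle\xi}\big\downarrow&&\big\downarrow{\scriptstyle\xi'}\\
M&\overset{s}{\longrightarrow}&M'
\end{array}
$$

is cartesian. Both $s$ and $t$ are regular embeddings of codimension one, so (G) gives

$$
s^!\xi'_*J(B')=\xi_*\,t^!\rho^*J(B)=\xi_*J(B).
$$

Altogether, (4) has become $-\phi_j\cap J=-\psi_j\cap J+\sum_{\beta_1\ne0}\xi_*J(B_{\beta_1})$. This is (6). ∎

**1.6. Proof of Theorem 1.2.** Evaluate on both sides of (6) the class

$$
\epsilon\,\psi_j^{d_j-1}\phi_j^{e_j}\,ev_j^*\gamma_j\prod_{i\ne j}\psi_i^{d_i}\phi_i^{e_i}\,ev_i^*\gamma_i .
$$

The left side gives the difference of the first two correlators in (2).

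On the right, pull this class back by $\xi$. Then $\psi_j$ and $ev_j$ come from the first factor of $B_{\beta_1}$, while $\psi_i$ and $ev_i$ for $i\ne j$ come from the second. Stabilization of the curve collapses the whole two-pointed genus zero piece to its point of attachment, so $st\circ\xi=st\circ pr_2$. Thus every $\phi_i$, including $\phi_j$, comes from the second factor.

Finally, in the homology of the product of the two factors, $\iota^!$ is the cap product with $\sum_aev_\bullet^*\Delta^a\otimes ev_j^*\Delta_a$. For each $a$ the integral is therefore a product of two integrals, and we obtain the sum in (2). The terms of (2) with $\beta_1=0$ vanish by 1.1. ∎

**1.7. Remarks.** a) Neither (3) nor (4) involves cotangent lines, and the proof of (4) conceals no multiplicity along an unstable divisor. The generic verification behind it ([B], Proposition 8) is made on curves which are already stable. Our argument shows that (6) holds for every system of classes satisfying the axioms of [BM], however it was constructed.

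b) The same proof gives the version with parameters used in [Gi] and [CG]. Let the maps carry $m$ further marked points which $st$ forgets. The pullback of $D$ to $\overline M_{g,n+1+m}$ is the sum of the boundary divisors whose genus zero side carries $x_0$, $x_j$ and a subset $A$ of the new points. By the splitting axiom for these divisors, (4) holds with a sum over pairs $(\beta_1,A)$. Step a) is unchanged, step b) applies to $(0,\emptyset)$, and step c) applies to every other pair. This yields (6) with the sum taken over $(\beta_1,A)\ne(0,\emptyset)$.

## §2. The two potentials on the big phase space

**2.1. The potentials.** Let $\Lambda$ be the completed semigroup ring of effective curve classes, with monomials $q^\beta$, and write $\langle\dots\rangle_g=\sum_\beta q^\beta\langle\dots\rangle_{g,\beta}$. Take supercommuting variables $x_{d,a}$, $d\ge0$, of the same parity as $\Delta_a$. Extend the correlators multilinearly, with the usual sign rule, and set

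$$
F^{st}_g(x)=\sum_n\frac1{n!}\Big\langle\Big(\sum_{d,a}x_{d,a}\,\tau_{d,0}\Delta_a\Big)^n\Big\rangle_g,\qquad
G_g(x)=\sum_n\frac1{n!}\Big\langle\Big(\sum_{d,a}x_{d,a}\,\tau_{0,d}\Delta_a\Big)^n\Big\rangle_g .
$$

Both sums run over $n\ge 0$ with $2g-2+n>0$. The next statement, and its deduction from (2), are due to Kontsevich and Manin ([KM], Theorem 2.2).

**2.2. Theorem.** *In every genus $F_g^{st}(x)=G_g(y)$, where*

$$
y_{c,b}=x_{c,b}+\sum_{a,\ d>c}x_{d,a}\,\langle\tau_{d-c-1}\Delta_a\,\tau_0\Delta^b\rangle_0 . \tag{7}
$$

**Proof.** Each $x_{d,a}$ occurs in only finitely many $y_{c,b}$, so the substitution is well defined.

The correlator $\langle\tau_{d-1}\gamma\,\tau_0\Delta^b\rangle_0$ vanishes unless $\gamma$ and $\Delta_b$ have the same parity. Hence the sign in (2) disappears when the basis element is moved back to the $j$-th place. Multiply (2) by $q^\beta$ and sum over $\beta$. It then says that, in any place of a correlator with $2g-2+n>0$, an insertion $\tau_{d,e}\gamma$ with $d\ge1$ may be replaced by

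$$
\tau_{d-1,e+1}\gamma+\sum_b\langle\tau_{d-1}\gamma\,\tau_0\Delta^b\rangle_0\,\tau_{0,e}\Delta_b .
$$

After $d$ such steps, $\tau_{d,0}\Delta_a$ becomes

$$
\tau_{0,d}\Delta_a+\sum_{c=0}^{d-1}\sum_b\langle\tau_{d-c-1}\Delta_a\,\tau_0\Delta^b\rangle_0\,\tau_{0,c}\Delta_b .
$$

Thus $\sum x_{d,a}\tau_{d,0}\Delta_a$ becomes $\sum y_{c,b}\tau_{0,c}\Delta_b$, with $y$ given by (7). Doing this in each of the $n$ places turns $F^{st}_g(x)$ into $G_g(y)$. ∎
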